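# Gapped ground states of spin chains are periodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinite quantum spin chains whose interaction has a finite first moment, for instance because it has finite range. We prove that, for every $\gamma>0$, such a chain has only finitely many ground states whose GNS Hamiltonian has a simple lowest eigenvalue and a gap of at least $\gamma$. If the interaction is translation invariant, each of these states is therefore periodic. In this sense, gapped incommensurate or quasicrystalline order is impossible in one dimension. For nearest-neighbour interactions, the number of states and their periods are at most $\exp(\tilde O(1/\gamma))$. Finiteness and periodicity can both fail if only the moments of order less than one are finite.

## 1 Introduction

Let $\psi$ be a gapped ground state of a translation invariant spin chain, and let $\tau$ be the shift. The state need not inherit the symmetry, as dimerized chains show. We prove that it always satisfies
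$$\psi\circ\tau^p=\psi \tag{1}$$
for some finite $p$, bounded in terms of the gap, the on-site dimension and the decay of the interaction. Nothing is assumed about the other ground states or about finite-volume spectra. This settles the gapped quantum case of the one-dimensional crystal problem, which asks whether translation invariant interactions lead to periodic ground states. We first recall what was known and explain why the classical argument does not carry over.

A classical chain of finite range always has a periodic ground state [2, 3]. At infinite range, even rapidly decaying interactions can enforce aperiodic order [4, 5]. For quantum chains, periodicity is usually a hypothesis.

- Translation invariant matrix product states split into finitely many periodic components [6], but a gapped state is only approximately of this form.
- The quantization of magnetization plateaus [7, 8] takes the period as an input. Its recent extension to aperiodic chains [9] assumes that the state follows the pattern of the Hamiltonian.
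- Area laws for degenerate ground spaces [10, 11] assume a bound on the degeneracy.
- Uniqueness results, such as the recent one for translation invariant ground states of the spin-one Heisenberg chain [12], concern particular models.

We know of no earlier proof of (1), even for nearest-neighbour interactions.

The classical proof finds two windows that carry the same configuration and splices the chain there. Two quantum states that agree on a window cannot in general be spliced, because the window may be entangled with the far left in one state and with the far right in the other. Moreover, on a long interval, an error that is small in norm need not be small in energy.

To remove the first obstruction, we use the key idea of De Roeck, Fraas and Carvalho [1]. They show that gapped ground states of finite-range chains have *decay of mutual correlations*: the restriction to two well-separated regions of any size is close in norm to a product. Uhlmann's theorem then allows the state to be cut by a local operation. In [1], such cuts disentangle a single state. Here they serve to transplant a long piece of one ground state into another.

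The proof has three steps.

1. An energy truncation removes the second obstruction. Together with an entropy argument, it gives decay of mutual correlations for all interactions with finite first moment, with uniform constants.
2. Cutting and pasting shows that a gapped ground state is determined inside any interval by its restriction to a collar of fixed width.
3. Compactness of the state space of that collar bounds the number of states.

Several tools come from elsewhere. The search for a scale at which mutual information saturates goes back to [13, 14]. Recovery channels are from [15] and were used to build states of chains in [16]. Exchanging pieces of a state that have similar boundary data is a step in the algorithm of [17]. Energy truncation, and the polynomial method of Section 6.2, are from [18]. An area law for few-body couplings decaying faster than $r^{-2}$ was proved by a different method in [19].

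## 2 Setup and Main Results

Every site $x\in\mathbb Z$ carries a Hilbert space $\mathcal H_x$ of dimension at most $d$, where $d\ge2$. We write $\mathcal A_X$ for the observables supported in $X$, $\mathcal A^{\rm loc}$ for the local algebra, and $\mathcal A$ for its norm closure.

### 2.1 Interactions

An interaction $\Phi$ assigns a self-adjoint $\Phi_X\in\mathcal A_X$ to each finite nonempty $X\subset\mathbb Z$, with $\sum_{X\ni x}\|\Phi_X\|<\infty$ for all $x$. It defines the derivation $\delta(A)=i\sum_X[\Phi_X,A]$ on $\mathcal A^{\rm loc}$.

Let $\hat X$ be the smallest interval containing $X$. Let $t:\mathbb N_0\to(0,\infty)$ be non-increasing with $t(r)\to0$, and put $J=t(0)$. We say that $\Phi$ *has tail $t$* if
$$\sup_x\sum_{X:\ x\in\hat X,\ |\hat X|>r}\|\Phi_X\|\le t(r)\qquad\text{for all } r\ge0 .$$
For translation invariant $\Phi$, such a function exists exactly when the first moment is finite:
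$$\sum_{X:\ \min X=0}|\hat X|\,\|\Phi_X\|<\infty. \tag{2}$$
This covers finite range, exponential decay, and pair couplings of size $r^{-\alpha}$ with $\alpha>2$.

### 2.2 States

For $\gamma>0$, let $\mathcal G_\gamma(\Phi)$ be the set of states $\psi$ on $\mathcal A$ such that
$$-i\psi(A^*\delta(A))\ge\gamma\big(\psi(A^*A)-|\psi(A)|^2\big),\qquad A\in\mathcal A^{\rm loc}. \tag{3}$$
A *gapped ground state* is an element of $\mathcal G_\gamma(\Phi)$ for some $\gamma>0$. This is the notion used in [1]. In [8] such states are called locally unique gapped ground states.

### 2.3 Main results

**Theorem 2.1.** *There is $N=N(d,\gamma,t)<\infty$ such that $|\mathcal G_\gamma(\Phi)|\le N$ for every interaction $\Phi$ with tail $t$. If $\Phi$ is also translation invariant, every $\psi\in\mathcal G_\gamma(\Phi)$ satisfies (1) for some $1\le p\le N$.*

**Theorem 2.2.** *Suppose that the only terms of $\Phi$ are $\Phi_{\{x,x+1\}}$, each of norm at most $1$, and that $\gamma\le1$. Then one can take*
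$$N=\exp\big(C\gamma^{-1}\log^3(d/\gamma)\big),$$
*where $C$ is a universal constant.*

Any bounded finite-range interaction takes this form after grouping sites and rescaling. The next result shows that the exponent in (2) cannot be lowered.

**Theorem 2.3.** *There is a translation invariant five-spin interaction on a chain of qubits that has a non-periodic gapped ground state and satisfies $\sum_{\min X=0}|\hat X|^\beta\|\Phi_X\|<\infty$ for every $\beta<1$.*

Theorem 2.1 also removes the periodicity hypothesis from the quantization of plateaus.

**Corollary 2.4.** *Let $\Phi$ be a translation invariant finite-range interaction on a spin-$\mathsf S$ chain, with all terms invariant under rotations about the $z$-axis. Then the magnetization per site $\mu$ of any $\psi\in\mathcal G_\gamma(\Phi)$ exists and is rational. More precisely, $p(\mathsf S-\mu)\in\mathbb Z$ for some $1\le p\le N$.*

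We add four comments on the scope of these results.

1. Condition (3) includes uniqueness of the ground state within its own GNS representation, and this is needed. A kink of the Ising ferromagnet is a non-periodic ground state. It violates (3) because the kink can be moved at no cost.
2. The theorem is false on $\mathbb Z^2$. There are aperiodic sets of Wang tiles in which each tile is determined by its north and west neighbours [20]. Two distinct tilings then differ at infinitely many sites. If each mismatch costs one unit of energy, every tiling satisfies (3) with $\gamma=1$.
3. Any group of symmetries that permutes $\mathcal G_\gamma(\Phi)$ is broken at most to a subgroup of index $N$ or less. The group need not be compact, and its action need not be on-site.
4. We do not know whether the bound in Theorem 2.2 is optimal. We also do not decide the case of pure pair couplings with $1<\alpha\le2$.

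Theorems 2.1 and 2.2 are proved in Section 6, and Theorem 2.3 in Appendix B.

## 3 Preliminaries and notation

Until Section 6.1 inclusive, $d$, $\gamma$ and $t$ are fixed, and all interactions have tail $t$.

### 3.1 Intervals and energies

For a finite interval $M=[a,b]$, we write $M_\ell=[a-\ell,b+\ell]$ and call $\partial_\ell M=M_\ell\setminus M$ its *collar*. For a finite interval $I$, put
$$H_I=\sum_{X\subset I}\Phi_X,\qquad \tilde H_I=\sum_{X\cap I\ne\emptyset}\Phi_X,\qquad W_I=\tilde H_I-H_I,$$
and let $E_I$ be the lowest eigenvalue of $H_I$.

If $X$ contributes to $W_I$, then $\hat X$ contains an endpoint of $I$. Hence $\|W_I\|\le2J$. Separating the terms with $|\hat X|\le m$ from the others gives
$$W_I=W'+W'',\qquad W'\in\mathcal A_{I_m},\quad\|W'\|\le2J,\quad\|W''\|\le2t(m). \tag{4}$$

### 3.2 The GNS representation

The following facts are standard.

**Lemma 3.1.** *Gapped ground states are pure. Distinct gapped ground states of $\Phi$ are inequivalent, and hence at norm distance $2$.*

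*Proof.* The surface energies $W_I$ are uniformly bounded, so the closure of $\delta$ generates a dynamics [21, Theorem 6.2.6]. Inequality (3) extends to the domain of this closure.

Let $(\mathcal H,\pi,|\psi\rangle)$ be the GNS triple. The GNS Hamiltonian $H$ satisfies $e^{isH}\in\pi(\mathcal A)''$ [21, Proposition 5.3.19], and (3) says that $H\ge\gamma(1-|\psi\rangle\langle\psi|)$. Thus $|\psi\rangle\langle\psi|\in\pi(\mathcal A)''$. Since $|\psi\rangle$ is cyclic, $\pi$ is irreducible.

An equivalent gapped ground state is a vector state in the same representation. Its GNS Hamiltonian implements the same dynamics, so it differs from $H$ by a constant. Both spectra start at $0$, so the constant vanishes and the two states coincide. ∎

Let $\psi$ be pure and $Y$ finite. Then $\mathcal H=\mathcal H_Y\otimes\mathcal K$, with $\mathcal A_{Y^c}$ acting irreducibly on $\mathcal K$. In an irreducible representation, the norm distance of two normal states equals the trace distance of their density matrices; see [1, Section 3]. We use both facts freely.

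### 3.3 Channels and entropies

A channel $\mathcal E$ on a finite set $Y$ has Kraus operators $K_j\in\mathcal A_Y$ with $\sum_jK_j^*K_j=1$. It acts on states by $\mathcal E[\omega](A)=\sum_j\omega(K_j^*AK_j)$. The Fuchs–van de Graaf inequality [22], applied in the GNS space of $\omega$, gives
$$\|\mathcal E[\omega]-\omega\|^2\le4\Big(1-\sum_j|\omega(K_j)|^2\Big). \tag{5}$$

We write $S$ for the von Neumann entropy and $\mathcal I$ for the (conditional) mutual information, with natural logarithms. We use the theorem of Fawzi and Renner [15]: for every finite-dimensional state $\rho_{ABM}$, there is a channel $\mathcal R$ from $B$ to $BM$ with
$$\|\mathcal R(\rho_{AB})-\rho_{ABM}\|_1\le2\sqrt{\mathcal I(A:M|B)}. \tag{6}$$

### 3.4 Mutual correlations and refills

Following [1], we measure mutual correlations by
$$C_\psi(M,\ell)=\big\|\psi|_{M\cup(M_\ell)^c}-\psi|_M\otimes\psi|_{(M_\ell)^c}\big\|.$$
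This quantity is non-increasing in $\ell$.

An *$\ell$-refill* of $M$ is a channel on $M_\ell$ of the form $\mathcal E=\mathcal R\circ\mathrm{Tr}_M$, where $\mathcal R$ is a channel from $\partial_\ell M$ to $M_\ell$. It discards $M$ and rebuilds it from the collar. Its *error* on $\psi$ is $\|\mathcal E[\psi]-\psi\|$. Since $\mathcal E$ never reads $M$, any two states satisfy
$$\big\|(\mathcal E[\omega]-\mathcal E[\omega'])|_{M_{\ell'}}\big\|\le\big\|(\omega-\omega')|_{\partial_{\ell'}M}\big\|,\qquad\ell'\ge\ell. \tag{7}$$

**Lemma 3.2.** *Let $\psi$ be pure.*

*(a) If some $\ell$-refill of $M$ has error at most $\epsilon$ on $\psi$, then $C_\psi(M,\ell)\le3\sqrt\epsilon$.*

*(b) If $C_\psi(M,\ell)\le\epsilon$, then some $\ell$-refill of $M$ has error at most $2\sqrt\epsilon$ on $\psi$.*

This is the familiar duality between decoupling and erasure correction; see [23]. A proof is given in Appendix A.

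## 4 Decay of mutual correlations

The goal of this section is the following theorem.

**Theorem 4.1.** *There is a function $\epsilon(\ell)\to0$, depending only on $d,\gamma,t$, such that $C_\psi(M,\ell)\le\epsilon(\ell)$ for every $\psi\in\mathcal G_\gamma(\Phi)$ and every finite interval $M$.*

For finite range, [1, Section 4] proves this with an exponential rate and with constants that may depend on $\Phi$ and $\psi$. We need longer tails and constants that do not depend on the state, so we argue directly.

### 4.1 The cost of a replacement

**Lemma 4.2.** *Let $\psi\in\mathcal G_\gamma(\Phi)$ and let $I$ be a finite interval. Every channel $\mathcal E$ on $I$ satisfies*
$$\tfrac\gamma4\|\mathcal E[\psi]-\psi\|^2\le\mathcal E[\psi](\tilde H_I)-\psi(\tilde H_I). \tag{8}$$
*Moreover, $\psi(H_I)\le E_I+4J$.*

*Proof.* The right-hand side of (8) equals $\sum_j\psi(K_j^*[\tilde H_I,K_j])=-i\sum_j\psi(K_j^*\delta(K_j))$. Now apply (3) and (5).

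For the second claim, let $\mathcal E$ reset $I$ to a ground vector of $H_I$. Then (8) gives $0\le E_I-\psi(H_I)+2\|W_I\|$. ∎

For $\eta>0$ and $m\in\mathbb N$, set
$$\theta(\eta,m)=4\eta^{1/4}+2\sqrt{\big(14J\eta^{1/4}+4t(m)\big)/\gamma}.$$
This tends to $0$ as $\eta\to0$ and $m\to\infty$. The next proposition is our main tool. Its bound does not depend on the length of $I$.

**Proposition 4.3.** *Let $\psi,\psi'\in\mathcal G_\gamma(\Phi)$, and let $I$ be a finite interval with $\psi'(\tilde H_I)\le\psi(\tilde H_I)$. If a channel $\mathcal E$ on $I$ satisfies*
$$\big\|(\mathcal E[\psi]-\psi')|_{I_m}\big\|\le\eta,$$
*then $\|\mathcal E[\psi]-\psi\|\le\theta(\eta,m)$.*

*Proof.* We may assume $\eta\le1$, since otherwise $\theta>2$. Put
$$\omega=\mathcal E[\psi],\qquad G=H_I-E_I\ge0,\qquad\Lambda=4J/\sqrt\eta,$$
and let $P$ be the spectral projection of $G$ on $[0,\Lambda]$. Lemma 4.2 and Markov's inequality give $\psi'(1-P)\le\sqrt\eta$. Hence $\omega(1-P)\le2\sqrt\eta$.

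Let $\mathcal T$ be the channel on $I$ that measures $P$ and, on the outcome $1-P$, resets $I$ to a ground vector of $G$. Put $\tilde\omega=\mathcal T[\omega]$. One Kraus operator of $\mathcal T$ is $P$, and $\omega(P)^2\ge1-4\sqrt\eta$. So (5) gives
$$\|\tilde\omega-\omega\|\le4\eta^{1/4}. \tag{9}$$

Since $0\le GP\le G$ and $\|GP\|\le\Lambda$, the interior energy satisfies
$$\tilde\omega(G)=\omega(GP)\le\psi'(GP)+\eta\Lambda\le\psi'(G)+4J\sqrt\eta .$$
By (4) and (9), the surface energy satisfies
$$\tilde\omega(W_I)\le\psi'(W_I)+2J(\eta+4\eta^{1/4})+4t(m).$$
Adding these bounds and using the hypothesis on the energies, we obtain
$$\tilde\omega(\tilde H_I)-\psi(\tilde H_I)\le14J\eta^{1/4}+4t(m).$$
The claim follows from (8), applied to the channel $\mathcal T\circ\mathcal E$, together with (9). ∎

### 4.2 Refills and Schmidt coefficients

**Lemma 4.4.** *Let $\psi\in\mathcal G_\gamma(\Phi)$ and $\ell=km$. If $\mathcal I(M:\partial_\ell M)\le k\eta^2/4$ in the state $\psi$, then some $\ell$-refill of $M$ has error at most $\theta(\eta,m)$ on $\psi$.*

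*Proof.* Divide the collar into the shells $A_j=M_{jm}\setminus M_{(j-1)m}$, for $1\le j\le k$. By the chain rule,
$$\mathcal I(M:\partial_\ell M)=\sum_{j=1}^k\mathcal I(A_j:M\,|\,A_1\cdots A_{j-1}).$$
So one of the terms, say the $j$-th, is at most $\eta^2/4$.

Put $I=M_{(j-1)m}$. By (6), there is a channel $\mathcal E=\mathcal R\circ\mathrm{Tr}_M$ on $I$ with $\|(\mathcal E[\psi]-\psi)|_{I_m}\|\le\eta$. Apply Proposition 4.3 with $\psi'=\psi$, and extend $\mathcal E$ by the identity to $M_\ell$. ∎

**Lemma 4.5.** *If an $\ell$-refill of $M$ has error at most $\epsilon$ on a pure state $\psi$, then*
$$S(\psi|_{M_\ell})\le(2\ell+\epsilon|M_\ell|)\log d+\log2 .$$

*Proof.* Write $\mathcal H=\mathcal H_{M_\ell}\otimes\mathcal K$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\psi|_{M_\ell}$, and put $D=d^{2\ell}$.

After $M$ is discarded, the state is a mixture of vectors in $\mathcal H_{\partial_\ell M}\otimes\mathcal K$. Each has Schmidt rank at most $D$. The Kraus operators of $\mathcal R$ act on the first factor only, so they do not increase this rank. A unit vector of Schmidt rank at most $D$ has squared overlap at most $\sum_{j\le D}\lambda_j$ with $|\psi\rangle$.

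The density matrix $\rho$ of the refilled state therefore satisfies
$$1-\epsilon/2\le\langle\psi|\rho|\psi\rangle\le\sum_{j\le D}\lambda_j .$$
Splitting the spectrum at $j=D$ gives the entropy bound. ∎

### 4.3 Proof of Theorem 4.1

Let $\sigma(n)$ be the supremum of $S(\psi|_I)$ over all intervals $I$ of length $n$, all chains and interactions with the given $d$ and $t$, and all $\psi\in\mathcal G_\gamma(\Phi)$. We may assume that such states exist.

**Lemma 4.6.** *$\sigma(n)/n\to0$ as $n\to\infty$.*

*Proof.* The function $\sigma$ is subadditive, so $\sigma(n)/n$ converges to $h=\inf_n\sigma(n)/n$. Fix $L,m\in\mathbb N$ and $\eta>0$. For each $\ell=km$, choose a state and an interval $M$ of length $L\ell$ such that
$$S(\psi|_{M_\ell})\ge\sigma((L+2)\ell)-1\ge h(L+2)\ell-1 .$$
The collar consists of two intervals of length $\ell$. Therefore
$$\mathcal I(M:\partial_\ell M)\le\sigma(L\ell)+2\sigma(\ell)-h(L+2)\ell+1=o(k)\qquad\text{as }k\to\infty .$$

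For large $k$, Lemmas 4.4 and 4.5 now give
$$h(L+2)\ell-1\le\big(2\ell+\theta(\eta,m)(L+2)\ell\big)\log d+\log2 .$$
Dividing by $(L+2)\ell$ and letting $k\to\infty$, we find
$$h\le\Big(\frac2{L+2}+\theta(\eta,m)\Big)\log d .$$
Since $L$, $m$ and $\eta$ are arbitrary, $h=0$. ∎

*Proof of Theorem 4.1.* Given $\epsilon>0$, choose $\eta$ and $m$ with $3\sqrt{\theta(\eta,m)}\le\epsilon$. For every $M$ and $\ell=km$, the Araki–Lieb inequality gives
$$\mathcal I(M:\partial_\ell M)\le2S(\psi|_{\partial_\ell M})\le4\sigma(km).$$
By Lemma 4.6, this is at most $k\eta^2/4$ once $k$ exceeds a threshold that does not depend on $M$, $\Phi$ or $\psi$. Lemmas 4.4 and 3.2(a) then give $C_\psi(M,\ell)\le\epsilon$. Monotonicity in $\ell$ completes the proof. ∎

## 5 Cutting and pasting states

We now show that a collar of fixed width determines a gapped ground state on an interval of any length.

**Proposition 5.1.** *For every $\epsilon>0$ there are $\ell\in\mathbb N$ and $\kappa>0$, depending only on $\epsilon,d,\gamma,t$, with the following property. For all $\psi,\psi'\in\mathcal G_\gamma(\Phi)$ and all finite intervals $M$,*
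$$\big\|(\psi-\psi')|_{\partial_\ell M}\big\|\le\kappa\quad\Longrightarrow\quad\big\|(\psi-\psi')|_{M_\ell}\big\|\le\epsilon .$$

*Proof.* Choose $\eta$ and $m$ with $\eta+\theta(\eta,m)\le\epsilon$. By Theorem 4.1 and Lemma 3.2(b), there is $b\in\mathbb N$ such that, for every state in $\mathcal G_\gamma(\Phi)$, every finite interval has a $b$-refill with error at most $\eta/2$. Put
$$\ell=b+m,\qquad\kappa=\eta/2,\qquad I=M_b,$$
so that $I_m=M_\ell$.

The statement is symmetric in the two states, so we may assume $\psi'(\tilde H_I)\le\psi(\tilde H_I)$. Let $\mathcal E$ be the $b$-refill of $M$ that belongs to $\psi'$, and apply it to $\psi$. This cuts $M$ out of $\psi$ and pastes in the corresponding piece of $\psi'$. Indeed, by (7),
$$\big\|(\mathcal E[\psi]-\psi')|_{I_m}\big\|\le\big\|(\psi-\psi')|_{\partial_\ell M}\big\|+\|\mathcal E[\psi']-\psi'\|\le\eta .$$
Proposition 4.3 gives $\|\mathcal E[\psi]-\psi\|\le\theta(\eta,m)$. On $M_\ell$, the state $\mathcal E[\psi]$ is thus close to both $\psi$ and $\psi'$, and the triangle inequality proves the claim. ∎

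## 6 Global counting

### 6.1 Finiteness and periodicity

*Proof of Theorem 2.1.* Take $\ell$ and $\kappa$ from Proposition 5.1 with $\epsilon=1$. Let $\psi_1,\dots,\psi_n\in\mathcal G_\gamma(\Phi)$ be distinct. By Lemma 3.1 and the density of $\mathcal A^{\rm loc}$, there is a finite interval $M$ on which their pairwise distances all exceed $1$.

By Proposition 5.1, their restrictions to $\partial_\ell M$ have pairwise distances greater than $\kappa$. These restrictions lie in the unit ball of a real normed space of dimension at most $d^{4\ell}$. Comparing volumes gives
$$n\le(1+2/\kappa)^{d^{4\ell}}=:N .$$

If $\Phi$ is translation invariant, $\psi\mapsto\psi\circ\tau$ permutes the finite set $\mathcal G_\gamma(\Phi)$. Each orbit has at most $N$ elements, which proves (1). ∎

*Proof of Corollary 2.4.* By Theorem 2.1, $\psi$ has a period $p\le N$, so $\mu=p^{-1}\sum_{x=1}^p\psi(S^z_x)$ exists. The generalized Lieb–Schultz–Mattis theorem [7, 8] states that, for such an interaction, a gapped ground state of period $p$ satisfies $\sum_{x=1}^p(\mathsf S-\psi(S^z_x))\in\mathbb Z$. ∎

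### 6.2 Nearest-neighbour interactions

We prove Theorem 2.2 with the approximate ground state projections of [18]. The additional observation is that the projections of *all* gapped ground states can be built from one small space of operators. Throughout this subsection, $C$ and $c$ denote universal positive constants.

**Lemma 6.1.** *Let $A$ and $B$ be self-adjoint operators on different tensor factors, each with spectrum starting at $0$, and let $V=V^*$ with $\|V\|\le2$. Suppose that $H=A+B+V$ has a unique ground vector $\psi$ and a gap of at least $g$, where $0<g\le1$.*

*If $\Lambda\ge16/g$, then $\bar H=\min(A,\Lambda)+B+V$ has a unique ground vector $\bar\psi$ and a gap of at least $g-8/\Lambda$. Moreover, $1-|\langle\bar\psi|\psi\rangle|^2\le16/(\Lambda g)$.*

*Proof.* Let $E\le2$ be the ground energy of $H$, and let $P$ be the spectral projection of $A$ on $[0,\Lambda]$. Only $V$ couples $P$ to $P^\perp$. Hence, for $\xi$ in the form domain of $\bar H$,
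$$\begin{aligned}\langle\xi,\bar H\xi\rangle&\ge\langle P\xi,HP\xi\rangle+(\Lambda-2)\|P^\perp\xi\|^2-4\|P\xi\|\|P^\perp\xi\|\\&\ge\langle P\xi,HP\xi\rangle-\tfrac8\Lambda\|P\xi\|^2+\big(\tfrac\Lambda2-2\big)\|P^\perp\xi\|^2 .\end{aligned}$$
Since $H\ge E+g-g|\psi\rangle\langle\psi|$ and $\Lambda/2-2\ge E+g$, it follows that
$$\bar H\ge E+g-8/\Lambda-g|P\psi\rangle\langle P\psi| .$$
We also have $\langle\psi,\bar H\psi\rangle\le E$. So the spectrum of $\bar H$ below $E+g-8/\Lambda$ consists of one simple eigenvalue $\bar E\in[E-8/\Lambda,E]$. Finally,
$$(g-8/\Lambda)\big(1-|\langle\bar\psi|\psi\rangle|^2\big)\le E-\bar E\le8/\Lambda .\qquad∎$$

*Proof of Theorem 2.2.* Put $\Lambda=C_0/\gamma$ and $q=\lceil C_1\gamma^{-1}\log^2(d/\gamma)\rceil$. The universal constant $C_0$ is chosen large, and then $C_1$ is chosen large, in particular so that $q\ge\Lambda$.

Let $\psi_1,\dots,\psi_n\in\mathcal G_\gamma(\Phi)$ be distinct, with GNS representations $\pi_j$. These are irreducible and pairwise inequivalent. By Kaplansky's density theorem, there are a finite interval $M$, with $|M|\ge2$, and a self-adjoint $O\in\mathcal A_M$ such that $\|(\pi_j(O)-j)|\psi_j\rangle\|\le10^{-2}$ for all $j$. The spectral projections $\Pi_j$ of $O$ on $(j-\frac12,j+\frac12)$ are mutually orthogonal and satisfy $\psi_j(\Pi_j)\ge0.999$.

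**Step 1: truncation.** For $1\le k\le q+1$, let $V_k$ be the sum of the two terms of $\Phi$ that join $M_{k-1}$ to its complement. The GNS Hamiltonian of $\psi_j$ is
$$H_M+\sum_{k=1}^{q+1}V_k+B_j .$$
Here $B_j$ is bounded below and acts only on the tensor factor of $(M_q)^c$, because it generates a dynamics that fixes $\mathcal A_{M_q}$.

Subtract constants and apply Lemma 6.1 twice. First truncate $H_M$, with $V=V_1$. Then truncate $B_j$, with $V=V_{q+1}$. The result is
$$\bar H_j=\bar A+\sum_{k=1}^{q+1}V_k+\bar B_j,\qquad 0\le\bar A,\bar B_j\le\Lambda,$$
where $\bar A=\min(H_M-E_M,\Lambda)$ does not depend on $j$. For large $C_0$, the gap of $\bar H_j$ is at least $\gamma/2$, and its ground vector $|\bar\psi_j\rangle$ can be chosen within $10^{-2}$ of $|\psi_j\rangle$.

The spectrum of $\bar H_j$ has width at most $Cq$. A rescaled Chebyshev polynomial of degree $q^2$ in $\bar H_j$ therefore gives a self-adjoint $F_j$ with
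$$F_j|\bar\psi_j\rangle=|\bar\psi_j\rangle,\qquad\big\|F_j-|\bar\psi_j\rangle\langle\bar\psi_j|\big\|\le\Delta:=2e^{-cq^{3/2}\gamma^{1/2}} .$$

**Step 2: a common operator space.** We claim that there are $L_1,\dots,L_D\in\mathcal A_M$, independent of $j$, with $D=\lceil(dq)^{Cq}\rceil$, such that
$$F_j=\sum_{\alpha=1}^DL_\alpha\otimes R^{(j)}_\alpha\qquad\text{for every } j. \tag{10}$$

For $r\le q^2$, expand $(\bar A+\sum_kz_kV_k+\bar B_j)^r$ as a polynomial in $z_1,\dots,z_{q+1}$. It suffices to treat each of its coefficients. In every monomial, some variable $z_k$ has an exponent $a\le q$. By interpolation in the other $q$ variables, the coefficient of this monomial is a linear combination of the coefficients of $z_k^a$ at the points of the grid $\{0,\dots,q^2\}^q$.

At a grid point, the operator being raised to the power $r$ is $X+X'+z_kV_k$. Here $X$ acts on $M_{k-1}$ and does not depend on $j$, while $X'$ acts on the complement. Expand $V_k$ in the matrix units $e$ of the two end sites of $M_{k-1}$. The coefficient of $z_k^a$ is then a sum of tensor products whose factor on $M_{k-1}$ has the form
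$$X^{m_0}e_1X^{m_1}\cdots e_aX^{m_a},\qquad 0\le m_i\le q^2 .$$
Let the $L_\alpha$ be all partial matrix elements of these words over the sites of $M_{k-1}\setminus M$. We count the choices of $k$, $a$, the grid point, the exponents, the matrix units and the matrix elements. Their number is at most
$$(q+1)^2(q^2+1)^{2q+1}d^{8q}\le(dq)^{Cq}.$$
This proves (10).

For large $C_1$ we have $D^5\Delta^2\le10^{-5}$. Neither $D$ nor $\Delta$ depends on $M$ or $n$.

**Step 3: linear independence.** Fix $j$ and drop it from the notation. Let $\nu$ be the largest Schmidt coefficient of $|\bar\psi\rangle$ between $M$ and $M^c$, with Schmidt vectors $u$ and $v$. Define $Y\xi=F(\xi\otimes v)$ for $\xi\in\mathcal H_M$.

By (10), the vector $Yu$ has Schmidt rank at most $D$. Also $\langle\bar\psi|Yu\rangle=\nu$ and $\|Yu\|^2\le\nu^2+\Delta^2$. Hence
$$\nu\le\nu\sqrt D\,\sqrt{\nu^2+\Delta^2},\qquad\text{so that}\qquad\nu^2\ge\frac1{2D}.$$
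The vector $\chi=Yu/\nu$ is therefore within $\Delta/\nu\le10^{-2}$ of $|\bar\psi\rangle$, and within $0.02$ of $|\psi\rangle$.

On $u^\perp$, the map $Y$ has norm at most $\Delta$. Its range lies in $\mathcal H_M\otimes\mathrm{span}\{R_\alpha v\}$, and the second factor has dimension at most $D$. Restoring the index $j$, we obtain
$$T_j:=\nu^{-2}\,\mathrm{Tr}_{M^c}(YY^*)=\rho_j+Z_j,\qquad\rho_j=\mathrm{Tr}_{M^c}|\chi\rangle\langle\chi|,\qquad0\le Z_j\le2D^2\Delta^2 .$$
Every $T_j$ lies in $\mathrm{span}\{L_\alpha L_\beta^*\}$, a space of dimension at most $D^2$.

Let $\Pi_j'\le\Pi_j$ be the projection on the range of $\Pi_j\rho_j\Pi_j$. Its rank is at most $D$, and
$$\mathrm{Tr}(\rho_j\Pi_j')\ge0.95,\qquad\mathrm{Tr}\rho_j\le1.05 .$$

Suppose that $n=D^2+1$. The matrix $\big(\mathrm{Tr}(T_j\Pi_k')\big)_{j,k}$ has non-negative entries and diagonal entries of at least $0.95$. The off-diagonal entries of each row sum to at most $0.1+2nD^3\Delta^2\le0.11$. So the matrix is invertible, and $T_1,\dots,T_n$ are linearly independent. This is impossible in dimension $D^2$.

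We conclude that $|\mathcal G_\gamma(\Phi)|\le D^2\le\exp(C\gamma^{-1}\log^3(d/\gamma))$. The bound on the period follows as in Section 6.1. ∎

## Appendix A. Uhlmann's theorem and refills

*Proof of Lemma 3.2.* We may assume $\epsilon\le2$. Put $B=\partial_\ell M$ and write $\mathcal H=\mathcal H_M\otimes\mathcal H_B\otimes\mathcal K$. Subscripts denote reduced density matrices. Let $M'$ be a copy of $M$, which will hold the output of the refill, and let $|\psi\rangle_{M'B\mathcal K}$ be the corresponding copy of $|\psi\rangle$.

(a) Dilate $\mathcal R$ to an isometry $V:\mathcal H_B\to\mathcal H_{M'}\otimes\mathcal H_B\otimes\mathcal H_E$. The reduced state $\rho$ of $V|\psi\rangle$ on $M'B\mathcal K$ satisfies $\langle\psi|\rho|\psi\rangle\ge1-\epsilon/2$. So there is a unit vector $|\xi\rangle_{ME}$ such that $V|\psi\rangle$ has squared overlap at least $1-\epsilon/2$ with $|\xi\rangle_{ME}\otimes|\psi\rangle_{M'B\mathcal K}$.

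The isometry does not act on $M\mathcal K$. Restricting to these factors gives
$$\|\psi_{M\mathcal K}-\xi_M\otimes\psi_{\mathcal K}\|_1\le\sqrt{2\epsilon}.$$
In particular $\|\psi_M-\xi_M\|_1\le\sqrt{2\epsilon}$. Therefore $C_\psi(M,\ell)\le2\sqrt{2\epsilon}\le3\sqrt\epsilon$.

(b) Replace $\mathcal K$ by the support of $\psi_{\mathcal K}$, which is finite-dimensional. Let $|\xi\rangle_{ME}$ purify $\psi_M$. Then $|\psi\rangle$ purifies $\psi_{M\mathcal K}$, and $|\xi\rangle_{ME}\otimes|\psi\rangle_{M'B\mathcal K}$ purifies $\psi_M\otimes\psi_{\mathcal K}$.

By Uhlmann's theorem and the Fuchs–van de Graaf inequality [22], there is an isometry $V$ from $B$ to $M'BE$ such that $V|\psi\rangle$ has overlap at least $1-\epsilon/2$ with the second purification. The two pure states are then at trace distance at most $2\sqrt\epsilon$. Take $\mathcal R=\mathrm{Tr}_E(V\,\cdot\,V^*)$. ∎

## Appendix B. A gapped quasicrystal

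We prove Theorem 2.3 with a variant of the Thue–Morse model of [5]. The couplings are chosen so that a defect on any scale costs at least one unit of energy.

Consider sequences $s\in\{\pm1\}^{\mathbb Z}$, and write $\bar a=-a$. Call a word of five signs *forbidden* if it contains $aaa$, or if it equals $aa\bar aaa$ or $a\bar aa\bar aa$. For $k\ge0$ and $X=\{x+2^kn:0\le n\le4\}$, let $\Phi_X$ be $2^{-k}$ times the projection on the configurations that are forbidden on $X$. All other terms vanish. The moment of order $\beta$ is at most $\sum_k(4\cdot2^k+1)^\beta2^{-k}$, which is finite for $\beta<1$.

Call $s$ *admissible* if no five consecutive signs form a forbidden word. Call $x$ a *repeat* if $s_x=s_{x+1}$. In an admissible sequence, any four consecutive positions contain a repeat, and successive repeats are never at distance $1$ or $3$. So all repeats have the same parity, and the sequence splits into blocks $a\bar a$.

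Call $s$ *perfect* if all its subsequences $(s_{x+2^kn})_n$ are admissible, that is, if its energy is zero. Let $w_n$ be $-1$ raised to the sum of the binary digits of $n\ge0$.

**(i) Perfect sequences exist.** Since $w_{2n+1}=-w_{2n}$, the repeats of $w$ are all odd. This excludes $aaa$ and $aa\bar aaa$. The position $2n+1$ fails to be a repeat exactly when $w_n=w_{n+1}$. So five alternating signs would force $w_n=w_{n+1}=w_{n+2}$ for some $n$, which we have just excluded.

Finally, $w_{2^kn+r}=w_rw_n$ for $0\le r<2^k$. Hence every subsequence of step $2^k$ also avoids the forbidden words. Any limit point of the shifts $(w_{x+n})_x$ as $n\to\infty$ is therefore perfect.

**(ii) A sequence that is not perfect has energy at least $1$.** Let $k$ be minimal such that some subsequence of step $2^k$ is not admissible. Splitting into blocks $k$ times gives an offset $x_0$ and a sequence $s'$ with
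$$s_{x_0+2^kn+r}=w_rs'_n,\qquad0\le r<2^k .$$
All $2^k$ subsequences of step $2^k$ thus equal $\pm s'$, so none of them is admissible. Each contributes at least $2^{-k}$ to the energy.

**(iii) Distinct perfect sequences differ at infinitely many sites.** Otherwise, for large $k$, a suitable subsequence of step $2^k$ gives two admissible sequences that differ at exactly one place. Their distant repeats agree, so their repeats have the same parity. But flipping one sign changes the repeat status of two adjacent positions. One of the two sequences then has a repeat of the wrong parity, a contradiction.

**(iv) No perfect sequence is periodic.** If the period is $2^kp$ with $p$ odd, the subsequences of step $2^k$ have period $p$. They then have repeats of both parities, a contradiction.

Now let $s$ be perfect. By (ii) and (iii), every nontrivial finite modification of $s$ has energy at least $1$. Since $\Phi$ is diagonal, the product state $|s\rangle$ satisfies (3) with $\gamma=1$. By (iv) it is not periodic, and its translates form an infinite subset of $\mathcal G_1(\Phi)$. ∎
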